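\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hl}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\sS}{\mathcal S}
\newcommand{\KK}{\mathbb K^{(\alpha,\beta)}}

\begin{document}

\title[A block diagonal jet kernel]{A block diagonal jet kernel and the tensor product of two Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a sesqui-analytic function on a bounded domain in $\mathbb C^m$ whose powers $K^\alpha$ and $K^\beta$ are non-negative definite. Ghara and Misra proved that $\KK=K^{\alpha+\beta}(\partial_i\bar\partial_j\log K)_{i,j=1}^m$ is non-negative definite, realized its Hilbert space, and described the first two pieces of the module $(\hl,K^\alpha)\otimes(\hl,K^\beta)$ along the diagonal. We derive all of this from one identity: when first order jets are taken in the direction $(\beta,-\alpha)$, the jet kernel is block diagonal, with blocks $K^{\alpha+\beta}$ and $\KK$. The same proof works for any finite number of factors.
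\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hilbert modules}
A Hilbert module over a polynomial ring is a Hilbert space together with a unital homomorphism $p\mapsto\mathbf m_p$ of the ring into its bounded operators (cf. \cite{DP}). An isomorphism of Hilbert modules is a unitary that intertwines the actions. Our kernels are sesqui-analytic, that is, holomorphic in the first argument and anti-holomorphic in the second. The Hilbert space of holomorphic functions with reproducing kernel $G$ is denoted by $(\hl,G)$. We take only two facts about these spaces for granted \cite{Aro}. A scalar or matrix valued kernel is non-negative definite exactly when it is the reproducing kernel of a Hilbert space, which is then unique. The tensor product of two such spaces of scalar functions has the tensor product of the two kernels as its reproducing kernel.

Fix a bounded domain $\Omega\subset\mathbb C^m$, numbers $\alpha,\beta>0$, and a sesqui-analytic function $K$ on $\Omega\times\Omega$. Powers of $K$ are defined by a continuous branch of $\log K$ (for kernels with zeros, see Remark \ref{zeros}). \emph{We assume throughout that $K^\alpha$ and $K^\beta$ are non-negative definite.} With $\partial_i=\partial/\partial z_i$ and $\bar\partial_j=\partial/\partial\bar w_j$, put
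\[
\KK(z,w)=K^{\alpha+\beta}(z,w)\big(\partial_i\bar\partial_j\log K(z,w)\big)_{i,j=1}^m .
\]

The space $\M=(\hl,K^\alpha)\otimes(\hl,K^\beta)$ consists of holomorphic functions $f(z,\zeta)$ on $\Omega\times\Omega$, and its kernel is
\[
L(z,\zeta;w,\rho)=K^\alpha(z,w)K^\beta(\zeta,\rho).
\]
Let $\iota(z)=(z,z)$ and $\Delta=\iota(\Omega)$. Consider the closed subspaces
\begin{gather*}
\A_0=\{f\in\M: f_{|\Delta}=0\},\qquad
\A_1=\{f\in\A_0:(\partial f/\partial\zeta_i)_{|\Delta}=0,\ 1\le i\le m\},\\
\sS_0=\A_0^\perp,\qquad \sS_1=\A_0\ominus\A_1 .
\end{gather*}
Thus $\M=\sS_0\oplus\sS_1\oplus\A_1$. If multiplication by each coordinate function is bounded on both factors, then $\M$ is a Hilbert module over $\mathbb C[z,\zeta]$, and $\sS_0$, $\sS_1$, $\A_1^\perp$ carry the compressed actions. For a module $\mathcal N$ over $\mathbb C[z]$, the push-forward $\iota_\star\mathcal N$ is the same space with $p\in\mathbb C[z,\zeta]$ acting as $p\circ\iota$.

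The module $\sS_0$ is $\iota_\star(\hl,K^{\alpha+\beta})$, by work of Aronszajn \cite{Aro} and of Douglas, Misra and Varughese \cite{DMV}. For powers of the Szeg\"o kernel of the disc, Ferguson and Rochberg \cite{FR} identified $\sS_1$ and all its higher order analogues. To state the result for a general $K$, set
\[
a=\frac{\beta}{\sqrt{\alpha\beta(\alpha+\beta)}},\qquad
b=\frac{-\alpha}{\sqrt{\alpha\beta(\alpha+\beta)}},\qquad
D_i=a\frac{\partial}{\partial z_i}+b\frac{\partial}{\partial\zeta_i}\quad(1\le i\le m).
\]
These constants are chosen so that
\begin{equation}\label{ab}
\alpha a+\beta b=0,\qquad \alpha a^2+\beta b^2=1 .
\end{equation}
For $f$ holomorphic on $\Omega\times\Omega$, define
\[
\R_0f=f\circ\iota,\qquad \R_1f=\big((D_if)\circ\iota\big)_{i=1}^m,\qquad \R f=\R_0f\oplus\R_1f .
\]
The following is Proposition 2.3 together with Theorems 3.3, 3.5 and 3.9 of \cite{GM}.

\begin{theorem}[Ghara--Misra]\label{main}
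\leavevmode
\begin{itemize}
\item[\rm(i)] The kernel $\KK$ is non-negative definite.
\item[\rm(ii)] The null space of $\R_1$ in $\M$ is $\sS_1^\perp$, and $\R_1$ maps $\sS_1$ isometrically onto $(\hl,\KK)$.
\end{itemize}
Suppose also that multiplication by each coordinate function is bounded on $(\hl,K^\alpha)$ and on $(\hl,K^\beta)$. Then:
\begin{itemize}
\item[\rm(iii)] $\R_1$ is a module isomorphism of $\sS_1$ onto $\iota_\star(\hl,\KK)$.
\item[\rm(iv)] $\R$ is a module isomorphism of $\A_1^\perp$ onto $(\hl,K^{\alpha+\beta})\oplus(\hl,\KK)$, equipped with the action
\begin{equation}\label{action}
\mathbf m_p(f_0\oplus f_1)=(p\circ\iota)f_0\oplus\big(f_0\,\R_1p+(p\circ\iota)f_1\big).
\end{equation}
\end{itemize}
\end{theorem}

The only proof we know of is the one in \cite{GM}; the later paper \cite{GM2} quotes it. That proof builds the pieces separately. It introduces a family of vectors in $\M$, computes their Gram matrix by expanding derivatives of powers of $K$, and shows by two inclusions that their closed span is $\sS_1$. For (iv), it imports the description of $\sS_0$ and finds the off-diagonal corner of the action by evaluating adjoints on kernel vectors.

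\subsection{The jet construction}
The jet construction of \cite{DMV} realizes all of $\A_1^\perp$ at once, through $f\mapsto(f,\partial f/\partial\zeta)_{|\Delta}$. Its kernel has non-zero off-diagonal blocks, so $\sS_1$ cannot be read off from it. However, the direction of differentiation is at our disposal. We use the direction $(a,b)$, which keeps the weighted centre $(\alpha z+\beta\zeta)/(\alpha+\beta)$ fixed. In that direction $\log L$ is stationary along $\Delta$, and the jet kernel is block diagonal. Positivity is then inherited by each block, and the two blocks are the kernels of $\sS_0$ and $\sS_1$. There is no span to identify and no adjoint to compute, and the description of $\sS_0$ comes out as a consequence.

The map $\R_1$ is taken from \cite{GM}. When $m=1$ it is a multiple of the first Rankin--Cohen bracket \cite{Cohen}; for such operators on bounded symmetric domains, see \cite{PZ}. The vanishing of the off-diagonal blocks is implicit in \cite{GM}, where the vectors mentioned above are checked to lie in $\A_0$. On the bidisc, Douglas and Misra \cite{DM} used the coordinates $(z\pm\zeta)/2$ and an explicit orthonormal basis to obtain the triangular action for powers of the Szeg\"o kernel (see also \cite[\S2.3]{MS}). Our contribution is to diagonalize the jet kernel first and deduce the whole theorem from it.

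In Section 2 we compute the jet kernel and prove (i). In Section 3 we deduce (ii)--(iv).

\section{A block diagonal non-negative definite kernel}

The lemma below is standard. It is Aronszajn's restriction argument \cite{Aro}, applied to derivatives as in \cite{DMV}, and we include the proof. For a differential operator $D$ in the variables $\partial/\partial x_k$ with real constant coefficients, and a kernel $L(x;y)$, we let $D$ act on $x$. We write $\bar D$ for the operator obtained by replacing each $\partial/\partial x_k$ with $\partial/\partial\bar y_k$.

\begin{lemma}\label{jet}
Let $L$ be a scalar non-negative definite kernel on a domain $U$, let $\iota:\Omega\to U$ be holomorphic, and let $D_0,\dots,D_n$ be operators as above. Then
\[
G(z,w)=\big((D_i\bar D_jL)(\iota(z);\iota(w))\big)_{i,j=0}^n
\]
is non-negative definite, and $Tf=((D_if)\circ\iota)_{i=0}^n$ maps $(\hl,L)\ominus\ker T$ isometrically onto $(\hl,G)$.
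\end{lemma}

\begin{proof}
By the bound $|f(x)|\le\|f\|L(x;x)^{1/2}$ and the Cauchy estimates, the functional $f\mapsto(Tf)_j(w)$ is bounded. Write it as $\langle f,g_{j,w}\rangle$. Taking $f=L(\cdot\,;x)$ and conjugating gives $g_{j,w}(x)=(\bar D_jL)(x;\iota(w))$. Hence $Tg_{j,w}=G(\cdot,w)e_j$, where $e_0,\dots,e_n$ is the standard basis of $\mathbb C^{n+1}$.

Now $\ker T$ is the orthogonal complement of the vectors $g_{j,w}$. Give the range of $T$ the inner product for which $T$ is unitary on $(\ker T)^\perp$. Then
\[
\langle Tf,G(\cdot,w)e_j\rangle=\langle f,g_{j,w}\rangle=(Tf)_j(w),
\]
so $G$ is the reproducing kernel of the range.
\end{proof}

We apply the lemma to $L$, $\iota$ and $D_1,\dots,D_m$ from the Introduction, with $D_0=1$. Then $T=\R$.

\begin{proposition}\label{block}
For this choice,
\[
G=\begin{pmatrix}K^{\alpha+\beta}&0\\0&\KK\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
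Write $L=e^\Lambda$ with $\Lambda=\alpha\log K(z,w)+\beta\log K(\zeta,\rho)$. For $1\le i,j\le m$, at $\zeta=z$, $\rho=w$, the relations \eqref{ab} give
\begin{gather*}
D_i\Lambda=(\alpha a+\beta b)\,\partial_i\log K=0,\qquad
\bar D_j\Lambda=(\alpha a+\beta b)\,\bar\partial_j\log K=0,\\
D_i\bar D_j\Lambda=(\alpha a^2+\beta b^2)\,\partial_i\bar\partial_j\log K=\partial_i\bar\partial_j\log K .
\end{gather*}
At such a point, therefore, $L=K^{\alpha+\beta}$, $D_iL=\bar D_jL=0$, and
\[
D_i\bar D_jL=L\,(D_i\bar D_j\Lambda+D_i\Lambda\,\bar D_j\Lambda)=K^{\alpha+\beta}\,\partial_i\bar\partial_j\log K. \qedhere
\]
\end{proof}

\begin{corollary}\label{sum}
The kernel $\KK$ is non-negative definite, and $\R$ maps $\M\ominus\ker\R$ isometrically onto $(\hl,K^{\alpha+\beta})\oplus(\hl,\KK)$.
\end{corollary}

\begin{proof}
The diagonal blocks of the non-negative definite kernel $G$ are non-negative definite. The orthogonal sum of their Hilbert spaces has reproducing kernel $G$, so it is $(\hl,G)$.
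\end{proof}

This proves Theorem \ref{main}(i).

\begin{remark}\label{zeros}
If $\alpha$ and $\beta$ are integers, we may allow $K\not\equiv0$ to have zeros, reading $\KK$ as $K^{\alpha+\beta-2}(K\partial_i\bar\partial_jK-\partial_iK\,\bar\partial_jK)_{i,j=1}^m$. A local logarithm proves Proposition \ref{block} on the dense set where $K\ne0$, and continuity extends it to $\Omega\times\Omega$. The logarithm is used nowhere else.
\end{remark}

\section{Realization of $(\hl,\KK)$}

It remains to locate $\sS_0$ and $\sS_1$ in the direct sum of Corollary \ref{sum}.

\begin{theorem}\label{realization}
The map $\R$ has null space $\A_1$. It carries $\sS_0$ isometrically onto $(\hl,K^{\alpha+\beta})\oplus0$, and $\sS_1$ isometrically onto $0\oplus(\hl,\KK)$.
\end{theorem}

\begin{proof}
If $f(z,z)\equiv0$, then $\partial f/\partial z_i=-\partial f/\partial\zeta_i$ on $\Delta$, so $D_if=(b-a)\,\partial f/\partial\zeta_i$ there. As $a\ne b$, we get $\ker\R=\A_1$. By Corollary \ref{sum}, $\R$ is a unitary from $\A_1^\perp=\sS_0\oplus\sS_1$ onto the direct sum. By definition, $\sS_1=\{f\in\A_1^\perp:\R_0f=0\}$, which is the preimage of the second summand. Its orthogonal complement $\sS_0$ is then the preimage of the first.
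\end{proof}

In particular, $\R_1$ vanishes on $\sS_0\oplus\A_1=\sS_1^\perp$ and is a unitary from $\sS_1$ onto $(\hl,\KK)$. This is Theorem \ref{main}(ii).

\subsection{Description of the modules $\sS_1$ and $\A_1^\perp$}
Let $P_{\mathcal V}$ denote the orthogonal projection onto a subspace $\mathcal V$, and $M_p$ the operator of multiplication by $p$.

\begin{theorem}\label{modules}
Let $p$ be a holomorphic function on $\Omega\times\Omega$ such that $M_p$ is bounded on $\M$. Then $\R$ carries $P_{\A_1^\perp}{M_p}_{|\A_1^\perp}$ to the operator \eqref{action}, and $\R_1$ carries $P_{\sS_1}{M_p}_{|\sS_1}$ to $M_{p\circ\iota}$ on $(\hl,\KK)$.
\end{theorem}

\begin{proof}
Since each $D_i$, $i\ge1$, obeys the product rule, $\R(pf)=\mathbf m_p(\R f)$ with $\mathbf m_p$ as in \eqref{action}. The first assertion follows because $\R P_{\A_1^\perp}=\R$. For $f\in\sS_1$ we have $\R_0f=0$, and so $\R_1P_{\sS_1}(pf)=\R_1(pf)=(p\circ\iota)\R_1f$.
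\end{proof}

Under the hypothesis of (iii) and (iv), the operators $M_{z_i}\otimes I$ and $I\otimes M_{z_i}$ are bounded, so Theorem \ref{modules} applies to every polynomial. This completes the proof of Theorem \ref{main}.

Taking $p=\varphi(z)$ or $p=\varphi(\zeta)$ also recovers the boundedness statements in Corollaries 2.9 and 3.8 of \cite{GM}.

\begin{corollary}
If $M_\varphi$ is bounded on one of the spaces $(\hl,K^\alpha)$ and $(\hl,K^\beta)$, then it is bounded on $(\hl,\KK)$, with no larger norm. \qed
\end{corollary}

\begin{remark}
The proof extends to $n$ factors. Suppose that $K^{\alpha_1},\dots,K^{\alpha_n}$ are non-negative definite, with $\alpha_r>0$, and put $\sigma=\sum_r\alpha_r$. In their tensor product, let $\A_0$ consist of the functions vanishing on the diagonal of $\Omega^n$, and $\A_1$ of those whose first derivatives also vanish there. In place of \eqref{ab}, choose $c^1,\dots,c^{n-1}\in\mathbb R^n$ with
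\[
\sum_r\alpha_rc^\mu_r=0,\qquad \sum_r\alpha_rc^\mu_rc^\nu_r=\delta_{\mu\nu},
\]
and use the operators $D_i^\mu=\sum_rc_r^\mu\,\partial/\partial z_i^{(r)}$. The computation in Proposition \ref{block} gives one block $K^\sigma$ and $n-1$ copies of the block $K^\sigma(\partial_i\bar\partial_j\log K)_{i,j=1}^m$. The vectors $c^\mu$ and $(1,\dots,1)$ span $\mathbb R^n$, so the null space of the jet map is again $\A_1$. Hence $\A_0\ominus\A_1$ is the orthogonal sum of $n-1$ copies of the Hilbert space of the second block, and each multiplier $p$ acts on it by its restriction to the diagonal. For the full decomposition in the case of the disc, see Rosengren \cite{Ros}.
\end{remark}

\end{document}
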